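# Vertex Operators to All Orders in Effective String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellerman and Maeda constructed off-shell vertex operators for the effective string through the first subleading order in the long-string expansion, and found the leading length dependence of a scalar form factor. We extend the construction to all orders, in any dimension $D$, for scalar, electromagnetic and gravitational backgrounds. Gauge invariance holds at every order. We then compute the scalar form factor of a string wound on a circle of radius $R$ through relative order $R^{-6}$, without expanding in $\alpha'q^2$. For the trace of the stress tensor this gives the mean-square radius of the string to four loops. The only new constant beyond one loop is already fixed by the ground-state energy.

## 1 Introduction

A long confining string has a controlled expansion in its inverse length. This expansion has a Poincaré-covariant formulation [1], which is simplest in the Polyakov formalism [2,3]. The spectrum is known to high order [4,5]. For a string wound on a circle of radius $R$, the ground-state mass is

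$$
M=\sqrt{\frac{R^2}{\alpha'^2}-\frac{d}{6\alpha'}}+\frac{\kappa}{R^7}+O(R^{-9}),\qquad d\equiv D-2, \tag{1.1}
$$

where $\kappa$ is the first nonuniversal coefficient.

Less is known about the response to an external field. Hellerman and Maeda [6] constructed off-shell vertex operators through relative order $|X|^{-1}$ and showed that the scalar form factor scales as $R^{2-\alpha'q^2/2}$. This scaling expresses the logarithmic broadening of the string [7], which Meyer related to closed-string form factors [8]. The most accurate result for the width that we know of is the two-loop calculation of Gliozzi, Pepe and Wiese [9]. More recent work treats the coupling to a massive bulk particle [10] and to background curvature [11].

We obtain three results. First, every classical covariant operator has a canonical completion to a Virasoro primary of momentum $q$, to all orders in $1/|X|$, and all primaries arise in this way. The photon and graviton vertices can be chosen exactly gauge invariant, with no singularity at $q^2=0$.

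Second, for any scalar probe with transverse momentum $q$, the ground-state form factor is

$$
\mathcal F=s^{\,1-\alpha'q^2/4}\left[f_0(q^2)\left(1+\frac{10\,\alpha'q^2\,\kappa}{d\,s^3}\right)+\frac{f_2(q^2)}{s^2}+O(R^{-8})\right],
\qquad s\equiv R^2-\frac{d\,\alpha'}{12}+\frac{\alpha'^2q^2}{8}. \tag{1.2}
$$

The functions $f_0$ and $f_2$ depend on the probe but not on $R$. Here and below, remainders may contain logarithms of $R$.

Third, when the probe is the trace of the spacetime stress tensor, general covariance fixes the slope of $f_2$. The mean-square radius is then

$$
\langle r^2\rangle=\frac{d\,\alpha'}{2}\left[\log\frac{s_0}{r_0^2}-\frac{\alpha'}{2s_0}+\frac{(D-8)\,\alpha'^2}{216\,s_0^2}\right]-\frac{20\,\alpha'\kappa}{s_0^3}+O(R^{-8}), \tag{1.3}
$$

where $s_0=R^2-d\alpha'/12$ and $r_0$ is a constant. In static gauge the terms of order $R^{-4}$ and $R^{-6}$ are three- and four-loop effects. The $R^{-2}$ term agrees with [9].

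Several of our tools are borrowed. The argument of section 2 is a version of the method of contractible pairs in local BRST cohomology [12]. The reduction in section 3 is a conformal-gauge form of the undressing that Chen, Conkey, Dubovsky and Hernández-Chifflet applied to the spectrum [13]. It uses the dressing of [14], and its effective radius is that of the $T\bar T$ deformation [15].

Section 2 contains the construction of the vertex operators. In section 3 we derive (1.2) and (1.3) and check them against known results. We conclude in section 4.

## 2 Off-shell vertex operators to all orders

### 2.1 Operators in the Polyakov formalism

In unit gauge, with $w=\tau+i\sigma$ and $d^2w=2\,d\tau d\sigma$, the action is [2]

$$
S=\frac1{2\pi\alpha'}\int d^2w\,\mathcal I+\frac{\beta}{4\pi}\int d^2w\,\partial\Phi\,\bar\partial\Phi+\cdots,\qquad
\mathcal I\equiv\partial X\cdot\bar\partial X,\quad \Phi\equiv\log\mathcal I,\quad \beta\equiv\frac{26-D}{12}. \tag{2.1}
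$$

The second term is the Polchinski–Strominger (PS) term. The omitted terms have $X$-scaling $-2$ or less.

Let $h=\alpha'q^2/4$, $x_m=\partial^mX/m!$ and $\bar x_m=\bar\partial^mX/m!$ for $m\ge1$. Mixed derivatives are eliminated by the equation of motion. An operator of momentum $q$ is a formal series

$$
V=\;:\!\Big(\sum_{j\le j_0}r_j\Big)\,\mathcal I^{-h}e^{iqX}\!:\;, \tag{2.2}
$$

where $r_j$ is a polynomial in $q,x_m,\bar x_m,\mathcal I^{-1},\Phi$ of $X$-scaling $j$, and $\Phi$ has scaling zero. Let $\mathcal A_{m,\bar m}$ be the space of series in which every $r_j$ has a net number $m$ of $\partial$'s and $\bar m$ of $\bar\partial$'s. Each $X$ carries at least one derivative, so

$$
j\le m+\bar m\quad\text{in }\mathcal A_{m,\bar m}. \tag{2.3}
$$

For the free action $L_0=m+\partial/\partial\Phi$ on $r_j$. The positive modes act on the coefficient of $e^{iqX}$ as

$$
L_n=\ell_n-\frac{i\alpha'}2\,q\cdot\frac{\partial}{\partial x_n}-\frac{\alpha'}4\sum_{k=1}^{n-1}\frac{\partial}{\partial x_k}\cdot\frac{\partial}{\partial x_{n-k}},\qquad
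\ell_n\equiv\sum_{k\ge1}k\,x_k\cdot\frac{\partial}{\partial x_{k+n}} . \tag{2.4}
$$

The classical part $\ell_n$ preserves the $X$-scaling, and the other two terms lower it.

As in [2,6], we take as given that the effective string in empty space is conformally and Poincaré invariant order by order. We use this in the following form.

- **(a)** The $L_n$ and $\bar L_n$ with $n\ge-1$ act on the series (2.2) as two commuting Virasoro algebras, and they commute with Lorentz transformations. $L_n$ lowers $m$ by $n$, $\bar L_n$ lowers $\bar m$ by $n$, and $L_0-\bar L_0=m-\bar m$.
- **(b)** They differ from the free generators only by terms that lower the $X$-scaling.
- **(c)** The Poincaré currents are conserved, and their two components are primary with weights $(1,0)$ and $(0,1)$.

Nothing else about the interactions is needed in this section.

### 2.2 Adapted variables

On the Taylor series $X(z)=\sum_{m\ge1}x_mz^m$, the generator $\ell_n$ acts as $z^{n+1}\partial_z$. Define $t_n$ and $y_m$ by

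$$
\zeta(z)\equiv\frac{X(z)\cdot\bar x_1}{\mathcal I}=z+\sum_{n\ge1}t_nz^{n+1},\qquad X(z)=\sum_{m\ge1}y_m\,\zeta(z)^m, \tag{2.5}
$$

and define $\bar t_n,\bar y_m$ by exchanging chiralities. Thus $y_1=x_1$, and $y_2=x_2-t_1x_1$ is half the Weyl-covariant second derivative of [2].

Once $\mathcal I$ is inverted, this change of variables is polynomial in both directions. The only relations among the new variables are $y_m\cdot\bar y_1=\bar y_m\cdot y_1=0$ for $m\ge2$. Hence each $r_j$ is a polynomial in the independent variables $\nu=(\Phi,t_n,\bar t_n)$, with coefficients built from $q,y_m,\bar y_m,\mathcal I^{-1}$.

The generator $\ell_n$ fixes $x_1$ and reparametrizes $X(z)$ and $\zeta(z)$ in the same way. It therefore annihilates $y_m,\bar y_m,\bar t_m$ and $\Phi$, and

$$
\ell_n=\frac{\partial}{\partial t_n}+\sum_{k\ge1}(k+1)\,t_k\frac{\partial}{\partial t_{n+k}} . \tag{2.6}
$$

The classical primaries are thus the series independent of $\nu$. We call them *seeds*. The seed $V|_0$ of an operator (2.2) is $\sum_j r_j$ evaluated at $\nu=0$, with integer powers of $\mathcal I$ retained.

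### 2.3 Completion to a primary, and the off-shell scalar

We claim that *the map $V\mapsto V|_0$ is a bijection from the primaries of weight $(m,\bar m)$ in $\mathcal A_{m,\bar m}$ to the seeds with these derivative numbers.*

Let $N$ act as $L_0-m$ on each $\mathcal A_{m,\bar m}$. By (a), it commutes with all $L_n$ and $\bar L_n$. Let $K_\alpha$ run over $N$ and the positive modes, with $[K_\alpha,K_\beta]=c_{\alpha\beta}^\gamma K_\gamma$. The primary condition is $K_\alpha V=0$.

By (b), the scaling-preserving parts of the $K_\alpha$ are the vector fields $k_\alpha=(\partial/\partial\Phi,\ell_n,\bar\ell_n)$. They have the same structure constants. By (2.6), they are related to the $\partial/\partial\nu^i$ by a triangular polynomial matrix with unit diagonal.

**Uniqueness.** The leading term of a primary is annihilated by every $k_\alpha$, so it is independent of $\nu$. If the seed vanishes, this term vanishes, and so $V=0$.

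**Existence.** Suppose we have constructed the terms $V_{>j}$ of scaling greater than $j$, with the prescribed seed, so that each $K_\alpha V_{>j}$ has scaling at most $j$. For large $j$ we start from $V_{>j}=0$. Let $e_\alpha$ be the scaling-$j$ part of $K_\alpha V_{>j}$. By (2.3), only finitely many $e_\alpha$ are nonzero. The commutation relations give

$$
k_\alpha e_\beta-k_\beta e_\alpha=c_{\alpha\beta}^\gamma e_\gamma . \tag{2.7}
$$

Define a one-form $\Omega=\sum_i\Omega_i\,d\nu^i$ by $\Omega(k_\alpha)=e_\alpha$. By triangularity it has finitely many nonzero components, all polynomial. Equation (2.7) says that $d\Omega=0$. Set

$$
r_j=(\text{seed})_j-\int_0^1d\lambda\,\sum_i\nu^i\,\Omega_i(\lambda\nu). \tag{2.8}
$$

By the Poincaré lemma $k_\alpha r_j=-e_\alpha$, and the integral vanishes at $\nu=0$. Adding $r_j$ therefore lowers all errors to scaling $j-1$ and supplies the correct seed. This completes the induction.

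We write $[r]$ for the primary with seed $r$. By uniqueness, $r\mapsto[r]$ is Lorentz covariant and commutes with multiplication by polynomials in $q$.

The general scalar vertex operator is now $[r]$, with $r$ any Lorentz-scalar seed of weight $(1,1)$. The "tachyon" vertex of [6] is $[\mathcal I]$. As an example take the free action, and write $Q=q\cdot x_1$ and $\bar Q=q\cdot\bar x_1$. Two steps of (2.8) give

$$
\begin{aligned}
r_2&=\mathcal I,\qquad r_1=\tfrac{i\alpha'}2(1-h)\,(t_1\bar Q+\bar t_1Q),\\
r_0&=-\frac{\alpha'^2(1-h)}{4\,\mathcal I}\Big\{B+\bar B+t_1\bar t_1\,(q^2\mathcal I-hQ\bar Q)\Big\},\\
B&\equiv\Big(t_2-\tfrac{3+h}2t_1^2\Big)\bar Q^2+t_1Q\;q\cdot\bar y_2+\tfrac{q^2}4(t_2-t_1^2)\,\bar x_1^2 ,
\end{aligned} \tag{2.9}
$$

where $\bar B$ has the chiralities exchanged. The first line is the result of [6].

### 2.4 Off-shell gauge field

We need primaries $V^\mu$ and $\bar V^\mu$, of weights $(1,0)$ and $(0,1)$, whose longitudinal parts form a worldsheet gradient. A transverse projector would introduce a pole at $q^2=0$, so we work with seeds instead.

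Let $\Lambda=[1]$. Its weights vanish, so $\partial\Lambda$ and $\bar\partial\Lambda$ are primary. At $q=0$, uniqueness shows that $\Lambda$ is the identity. The seed of $\partial\Lambda$ is therefore a sum $\sum_{n\ge1}\lambda_n$, with $\lambda_n$ homogeneous of degree $n$ in $q$. Define

$$
V^\mu=-i\Big[\sum_{n\ge1}\frac1n\frac{\partial\lambda_n}{\partial q_\mu}\Big]=\partial X^\mu\,\mathcal I^{-h}e^{iqX}+\cdots, \tag{2.10}
$$

and define $\bar V^\mu$ from $\bar\partial\Lambda$ in the same way. By Euler's identity, $q_\mu V^\mu$ and $-i\partial\Lambda$ are primaries with the same seed, so they are equal:

$$
q_\mu V^\mu=-i\,\partial\Lambda,\qquad q_\mu\bar V^\mu=-i\,\bar\partial\Lambda . \tag{2.11}
$$

The coupling to a conserved internal current is thus gauge invariant to all orders. Each $r_j$ is polynomial in $q$.

### 2.5 Off-shell gravitational field

Let $\Pi^\nu=\partial X^\nu+\cdots$ be the $(1,0)$ component of the translation current. Write the corresponding component of the Lorentz current as $X^\mu\Pi^\nu-X^\nu\Pi^\mu+\Sigma^{\mu\nu}$, with $\Sigma^{\mu\nu}$ translation invariant. Define

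$$
U^\nu=\Big[\Pi^\nu|_0+\tfrac i2\,q_\mu\Sigma^{\mu\nu}|_0\Big],\qquad C^\nu=\bar\partial U^\nu+\partial\bar U^\nu , \tag{2.12}
$$

where $\bar U^\nu$ is built from the $(0,1)$ components. Then $C^\nu$ is a $(1,1)$ primary.

At $q=0$ we have $U^\nu=\Pi^\nu$, so $C^\nu=0$ by (c). Next consider $\partial U^\nu/\partial q_\mu-\partial U^\mu/\partial q_\nu$ at $q=0$. It differs from $i$ times the Lorentz current by a translation-invariant primary with zero seed, so the two are equal. Conservation of the Lorentz current then shows that $\partial C^\nu/\partial q_\mu$ is symmetric at $q=0$.

Decompose $C^\nu|_0=\sum_{n\ge1}C_n^\nu$ by degree in $q$. Put $v_1^{\mu\nu}=\partial C_1^\nu/\partial q_\mu$, and for $n\ge2$ put

$$
v_n^{\mu\nu}=\frac1{n-1}\left(\frac{\partial C_n^\nu}{\partial q_\mu}+\frac{\partial C_n^\mu}{\partial q_\nu}-\frac1n\frac{\partial^2(q\cdot C_n)}{\partial q_\mu\partial q_\nu}\right). \tag{2.13}
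$$

Every $v_n^{\mu\nu}$ is symmetric, and Euler's identity gives $q_\mu v_n^{\mu\nu}=C_n^\nu$. Therefore

$$
V^{\mu\nu}=\frac1{2i}\Big[\sum_{n\ge1}v_n^{\mu\nu}\Big]=\partial X^{(\mu}\bar\partial X^{\nu)}\,\mathcal I^{-h}e^{iqX}+\cdots \tag{2.14}
$$

is a symmetric $(1,1)$ primary with $2i\,q_\mu V^{\mu\nu}=C^\nu$. A pure-gauge polarization gives a total derivative at every order.

## 3 Dependence on momentum and length

### 3.1 Kinematics

The string winds once around $X^1\sim X^1+2\pi R$. We call the transverse coordinates $Y^i$ and assume $O(d)$ symmetry. As in [6], the momentum $q$ is transverse, and the initial and final states are ground states with momenta $\mp q/2$. Both have energy $E=\sqrt{M^2+q^2/4}$.

The form factor $\mathcal F$ is the matrix element of a scalar vertex operator between these states, on the cylinder $\sigma\sim\sigma+2\pi$. We expand at large $R$ and fixed $q$. Define

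$$
\rho\equiv\tfrac12(R+\alpha'E),\qquad c\equiv\frac h2-\frac d{12}. \tag{3.1}
$$

By (1.1), up to relative order $R^{-8}$,

$$
s=\tfrac12(R^2+\alpha'^2E^2)=\rho^2+\frac{\alpha'^2c^2}{4\rho^2}. \tag{3.2}
$$

### 3.2 Reduction to the transverse fields

**A solvable starting point.** Let $X^\pm=X^0\pm X^1$, $A=\partial X^+$ and $\bar A=\bar\partial X^-$. Let $S_0$ consist of the first two terms of (2.1), with $\Phi$ replaced by $\Phi_0=\log(-A\bar A/2)$. The field $\Phi_0$ is a worldsheet scalar with the same Weyl transformation as $\Phi$. So $S_0$ is anomaly-free, and $S-S_0$ is a local gauge-invariant perturbation.

In $S_0$ the $Y^i$ are free, and the interactions involve only $A$ and $\bar A$. The contractions $\langle AA\rangle$ and $\langle\bar A\bar A\rangle$ vanish, while $\langle A\bar A\rangle$ is a delta function. These fields are therefore auxiliary. Apart from contact terms, they may be replaced by their zero modes $A=\bar A=-i\rho$.

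Terms proportional to the equations of motion of $S_0$ can be removed by local field redefinitions. This eliminates mixed derivatives. It also eliminates $\partial X^-$ and $\bar\partial X^+$, through the Virasoro constraints $\partial X^-=(\partial Y)^2/A+\cdots$ and their conjugates. What remains depends on $A,\bar A$ and the currents

$$
J^i=i\sqrt{2/\alpha'}\,\partial Y^i,\qquad \bar J^i=i\sqrt{2/\alpha'}\,\bar\partial Y^i .
$$

Take a monomial of weight $(m,\bar m)$ in the currents and their derivatives. In a vertex operator, conformal invariance dresses it with $A^{1-h-m}\bar A^{1-h-\bar m}$. Invariance under boosts along the string forces $m=\bar m$, and we call $m$ the level. Hence

$$
V=\sum_{m\ge0}\rho^{2-2h-2m}\,O_m\,e^{iqY},\qquad S-S_0=\frac1{2\pi}\int d\tau d\sigma\sum_n\rho^{2-2n}\,W_n , \tag{3.3}
$$

where $O_m$ and $W_n$ have levels $m$ and $n$.

We normal-order with the propagator of the plane. We also keep insertions a fixed proper distance $\ell$ apart, which is the coordinate distance $\ell/\rho$. By locality, the coefficients in $O_m$ and $W_n$ are then independent of $R$. The contact terms mentioned above are local and respect the same symmetries, so they are included in (3.3).

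**The interactions.** The part of $S-S_0$ with $X$-scaling zero is classical. With $b=\partial Y/A$ and $\bar b=\bar\partial Y/\bar A$, the constraints give

$$
\Phi=\Phi_0+\chi,\qquad \chi=\log\left(1-2\,b\cdot\bar b+b^2\bar b^2\right). \tag{3.4}
$$

Since $\Phi_0$ is harmonic on shell, this part is $\frac\beta{4\pi}\int d^2w\,\partial\chi\,\bar\partial\chi$. Each of its terms has level at least 3 and has the form

$$
(\partial J\,J\cdots J)\,(\bar\partial\bar J\,\bar J\cdots\bar J), \tag{3.5}
$$

with exactly one differentiated current of each chirality.

Everything else in $S-S_0$ has scaling at most $-2$. This includes the higher-derivative couplings, loop corrections, and second-order effects of the field redefinitions. A level-$n$ term with $p$ currents has scaling $p+2-2n$, so these terms have $p\le2n-4$.

A term with only one current of either chirality is a total derivative, so we need $p\ge4$ and $n\ge4$. At $n=4$ each chiral factor is bilinear and equals $\partial J^i\partial J^j$ up to a total derivative. Through level 4, the only interaction besides (3.5) is therefore

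$$
W_\gamma=\gamma_1\,(\partial J\cdot\partial J)(\bar\partial\bar J\cdot\bar\partial\bar J)+\gamma_2\,(\partial J\cdot\bar\partial\bar J)^2 . \tag{3.6}
$$

These are the two quartic curvature couplings of [5].

### 3.3 Two rules for correlators

Put the vertex operator at $w=0$, and let $k=\sqrt{\alpha'/2}\,q$, so that $k^2=2h$. In the presence of $e^{iqY}(0)$, Wick's theorem applies with mean $\langle J^i(w)\rangle=k^iu(w)$ and contraction $\delta^{ij}P(w-w')$, where

$$
u=\tfrac12\coth\tfrac w2=\frac1w+\frac w{12}+\cdots,\qquad
P=-u'=u^2-\tfrac14=\frac1{w^2}-\frac1{12}+\frac{w^2}{240}+\cdots . \tag{3.7}
$$

Inside a normal-ordered operator the poles are dropped.

**Odd levels.** The regular part of $u$ is odd, and that of $P$ is even. So every nonzero mean or self-contraction inside $O_m$ uses up an even weight. It follows that

$$
\langle O_m\,e^{iqY}\rangle=0\quad\text{for odd }m. \tag{3.8}
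$$

**One interaction.** The correlator of $W_n(w)$ with $O_me^{iqY}(0)$ is a sum of products $f(w)g(\bar w)$, where $f$ is a polynomial in $u$ and $g$ is a polynomial in $\bar u$. Suppose that $f=\partial G$ with $G$ polynomial in $u$, and that $g$ has no residue at the origin. Stokes' theorem gives

$$
\frac1{2\pi}\int_{|w|>\ell/\rho}d\tau d\sigma\,fg=\tfrac12\,Gg\,\Big|_{\tau=-\infty}^{\tau=+\infty}-\tfrac12\big\langle\bar w\,Gg\big\rangle_{|w|=\ell/\rho}, \tag{3.9}
$$

where the last bracket is an angular average.

The $\ell$-independent term of this average is proportional to the residue of $g$, so it vanishes. The other terms are nonzero powers of $\ell^2/\rho^2$ times expectation values of operators in the product expansion of $W_n$ with $O_me^{iqY}$. They are absorbed into the coefficients in (3.3). Only the ends of the cylinder contribute, and no logarithm appears.

### 3.4 The scalar form factor

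A term with $O_m$ and interactions $W_{n_1},W_{n_2},\dots$ has relative order $\rho^{-2j}$, where $j=m+\sum_i(n_i-1)$. Since $n_i\ge3$, there is at most one interaction for $j\le3$.

**No interaction.** By (3.8), only $m=0$ and $m=2$ contribute. They give $\rho^{2-2h}(f_0+\tilde f_2\,\rho^{-4})$, with $f_0$ and $\tilde f_2$ independent of $R$.

**The PS term.** In (3.5), the self-contraction of $\partial J$ with $J$ vanishes. So $\partial J$ must be replaced by its mean or contracted with $O_m$. This gives $u'$ or a derivative of $P$, each of which is $P$ times a polynomial in $u$.

Both $f$ and $g$ are therefore derivatives of polynomials, and both vanish at $\tau=\pm\infty$. By (3.9), the PS term contributes nothing through $j=3$. The vanishing of the self-contraction also shows that it does not shift the energy at first order.

**The quartic terms.** From (3.7), $\langle\partial J^i\partial J^j\rangle=-\delta^{ij}/120+k^ik^jP^2$. With $\gamma=d\,\gamma_1+\gamma_2$, we find

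$$
\langle W_\gamma(w)\rangle=\frac{\gamma\,d}{120^2}-\frac{\gamma\,k^2}{120}\,(P^2+\bar P^2)+(\gamma_1+\gamma_2)\,k^4P^2\bar P^2 . \tag{3.10}
$$

The constant is the disconnected part. It enters the mass-shell condition,

$$
\frac{R^2-\alpha'^2E^2}{2\alpha'}+c+\frac{\gamma\,d}{120^2\,\rho^6}+O(R^{-8})=0 . \tag{3.11}
$$

This reproduces (1.1) with $\kappa=\gamma d/120^2$. The derivative of (3.11) with respect to $E^2$ is constant up to $O(R^{-8})$. To that accuracy, $\mathcal F$ is the matrix element between relativistically normalized states.

By (3.9), the last term of (3.10) integrates to zero. For the middle term we use $P^2=\partial(u/4-u^3/3)$ and $u(\pm\infty)=\pm\frac12$, which give

$$
\frac1{2\pi}\int d\tau d\sigma\,P^2=\frac1{12}.
$$

Including the sign from $e^{-S}$, the relative correction is

$$
\frac{\delta\mathcal F}{\mathcal F}=\frac{\gamma\,k^2}{720\,\rho^6}=\frac{40\,h\,\kappa}{d\,\rho^6}. \tag{3.12}
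$$

The two couplings enter only in the combination that appears in the mass.

By (3.2), trading $\rho^2$ for $s$ changes only $\tilde f_2$ and the remainder. This establishes (1.2). In particular, the normalization-independent observable of [6] becomes

$$
\frac{\partial^2\log\mathcal F}{\partial R\,\partial|q|}=-\frac{\alpha'|q|}{R}\left[1+\frac{\alpha'\,(D+4-3\alpha'q^2)}{12R^2}+O(R^{-4})\right]. \tag{3.13}
$$

For a general probe, $f_2$ cannot be predicted. The allowed operator $[y_2\cdot\bar y_2/\mathcal I]$ starts at level 2 with $\partial J\cdot\bar\partial\bar J$, whose expectation value is $k^2/144$.

### 3.5 The trace of the stress tensor

The trace couples to a metric $e^{2\omega}\eta_{\mu\nu}$ with $\omega\propto e^{iqY}$. We now determine its $f_2$ through order $q^2$.

**Which terms matter.** There are two chiral factors of weight 2, with expectation values

$$
\langle J^iJ^j\rangle=-\frac{\delta^{ij}}{12},\qquad\langle\partial J^i\rangle=\frac{k^i}{12}. \tag{3.14}
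$$

Consider a level-2 term with $n$ explicit powers of $q$ and relative $X$-scaling $-p$. It has $p$ differentiated currents, so it contributes at order $q^{n+p}$. Its coefficient has dimension $(\text{length})^{n+p}$. We therefore need the vertex only through relative order $\alpha'$. This consists of the Polyakov action through one loop and the PS term at tree level.

General covariance fixes the coupling to the metric up to terms containing the spacetime Riemann tensor. At order $q^2$ these contribute $q_\mu q_\nu\langle O^{\mu\nu}\rangle$, with $O^{\mu\nu}$ a $(1,1)$ primary at $q=0$. Modulo the constraints, its seed is of one of three kinds:

- The seed $\eta^{\mu\nu}\mathcal I$ only changes the normalization of the vertex.
- The seed $\partial X^{(\mu}\bar\partial X^{\nu)}$ gives the level-1 operator $(q\cdot J)(q\cdot\bar J)$, which drops out by (3.8).
- Any other seed contains a higher derivative. Its level-2 part has a factor $\partial J$ or $\bar\partial\bar J$, whose expectation value vanishes at $q=0$. The same holds for quantum corrections, which lower the scaling.

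So $f_2/f_0$ is unambiguous through order $q^2$.

**The Polyakov action.** To isolate this part, set $\beta=0$ and cancel the anomaly with a decoupled conformal field theory of central charge $26-D$. Put that theory in a primary state with zero energy on the cylinder. The mass shell is then unchanged, and level-2 terms containing its stress tensor have zero expectation value.

Through order $\alpha'$ and up to total derivatives, the vertex for a polarization $e_{\mu\nu}$ is

$$
:\!\Big(e_{\mu\nu}-\frac{\alpha'}2\mathcal R_{\mu\nu}\,\Phi\Big)\partial X^\mu\bar\partial X^\nu e^{iqX}\!:\,, \tag{3.15}
$$

where $\mathcal R_{\mu\nu}$ is the linearized Ricci tensor. The second term cancels the one-loop Weyl anomaly of the sigma model [16]. Equation (3.15) also follows from the graviton vertex of [6] by integration by parts.

For $e_{\mu\nu}=\eta_{\mu\nu}$ we have $2\mathcal R_{\mu\nu}=q^2\eta_{\mu\nu}+d\,q_\mu q_\nu$. Extend $J$ to all $D$ directions and put $I=J^\mu\bar J_\mu$. Up to normalization, the vertex is $e^{iqX}$ times

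$$
I-h\,I\log(-I)-\frac d2\,(k\cdot J)(k\cdot\bar J)\log(-I). \tag{3.16}
$$

Write $J=p+j$ and $\bar J=\bar p+\bar j$, where $\langle j^\mu j^\nu\rangle=\langle\bar j^\mu\bar j^\nu\rangle=-\eta^{\mu\nu}/12$. The zero modes satisfy

$$
I_0\equiv p\cdot\bar p=-s/\alpha',\qquad p^2=\bar p^2=-c,\qquad k\cdot p=k\cdot\bar p=0 .
$$

Let $\Delta=I-I_0=\bar p\cdot j+p\cdot\bar j+j\cdot\bar j$. Then $\langle\Delta\rangle=0$, and at $q=0$,

$$
\langle\Delta^2\rangle=\frac{2-d}{144},\qquad\langle\Delta^3\rangle=\frac{I_0}{24}.
$$

Each power of $I_0$ in a moment requires three factors of $\Delta$, so higher moments do not contribute at this order. Taylor expansion gives

$$
\langle I\log(-I)\rangle=I_0\log(-I_0)-\frac d{288\,I_0}+\cdots,\qquad
\langle(k\cdot J)(k\cdot\bar J)\log(-I)\rangle=\frac{k^2}{144\,I_0}+\cdots . \tag{3.17}
$$

Inserting these in (3.16), the contribution to $f_2/f_0$ is $-h\,d\,\alpha'^2/288$.

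**The PS term.** At tree level and first order in $\beta$, we evaluate the PS term on a solution of the $\beta=0$ theory in the background $\omega$. Its argument is now $\Phi_0+2\omega+\chi$, and the equation of motion is

$$
\partial\bar\partial X^\mu=\mathcal I\,\partial^\mu\omega-\partial\omega\,\bar\partial X^\mu-\bar\partial\omega\,\partial X^\mu . \tag{3.18}
$$

The $\pm$ components give

$$
\partial\bar\partial(\Phi_0+2\omega)=-\partial\big(\partial\omega\,\bar b^2\bar A/A\big)-\bar\partial\big(\bar\partial\omega\,b^2A/\bar A\big).
$$

The right side has level 2, so the cross term with $\chi$ starts at level 3. The term quadratic in $\Phi_0+2\omega$ has no first-order variation, because $\Phi_0$ is harmonic at $\omega=0$. This leaves $-\chi\,\partial\bar\partial\chi$, with $\chi=-2b\cdot\bar b+\cdots$.

At lowest level, the transverse components of (3.18) give $\bar\partial b^i=-\frac12\bar A\,\partial_i\omega$ and $\partial\bar b^i=-\frac12A\,\partial_i\omega$. Hence

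$$
-\chi\,\partial\bar\partial\chi=-4(b\cdot\bar b)(\partial b\cdot\bar\partial\bar b)+4A\bar A\,(b\cdot\bar b)\,b^i\bar b^j\partial_i\partial_j\omega+\cdots . \tag{3.19}
$$

The first term is an interaction of the form (3.5) and does not contribute. The second is a level-2 term in the vertex. After multiplying by $\beta/4\pi$, its ratio to the leading coupling $-A\bar A\,\omega/2\pi\alpha'$ is

$$
2\beta\alpha'\,(b\cdot\bar b)(q\cdot b)(q\cdot\bar b)=\frac{\beta\alpha'^2}{\rho^4}\,(J^i\bar J^i)(k\cdot J)(k\cdot\bar J).
$$

By (3.14), it contributes $\beta h\alpha'^2/72$ to $f_2/f_0$.

**The radius.** Adding the two parts,

$$
\frac{f_2}{f_0}=h\alpha'^2\Big(\frac\beta{72}-\frac d{288}\Big)+O(q^4)=\frac{8-D}{216}\,h\alpha'^2+O(q^4). \tag{3.20}
$$

Following [8], define $\langle r^2\rangle=-2d\,\partial\log\mathcal F/\partial q^2$ at $q=0$. Substituting (3.20) in (1.2), with $s=s_0+\alpha'h/2$, gives (1.3). The constant $r_0$ absorbs the slope of $f_0$.

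### 3.6 Checks

**Zero momentum.** A constant $\omega$ rescales both time and $R$. The trace form factor at $q=0$ must therefore be proportional to $M(M+R\,dM/dR)$. By (1.1) this equals $2s_0/\alpha'^2$ up to relative order $R^{-8}$, in agreement with (1.2) and (3.20).

**The critical string.** For the free action in $D=26$, an exact primary can be written in closed form at generic $q$. Let $a=1-h$, and let $\perp$ denote projection orthogonal to $q$. Consider

$$
:\!\mathcal I_\perp^{\,a}\;{}_2F_1\!\Big(-\frac a2,\frac{1-a}2;\frac{5-D}2-a;\ \xi\Big)\,e^{iqX}\!:\,,\qquad
\xi=\frac{(\partial X_\perp)^2(\bar\partial X_\perp)^2}{\mathcal I_\perp^2}. \tag{3.21}
$$

The prefactor is a Gegenbauer function. It is harmonic in each of $x_1$ and $\bar x_1$, and independent of their components along $q$. By (2.4), the operator is primary.

Its matrix element follows by inserting the zero modes on the plane, which gives $\mathcal I_\perp\propto s$ and $\xi=\alpha'^2c^2/s^2$. The result is $s^{1-h}$ times a series in $s^{-2}$, as (1.2) requires when $\kappa=0$.

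**The two-loop width.** Place the probe midway between two Polyakov loops separated by $L\gg R$. The three-point function is proportional to [8]

$$
\int d^dp\,\frac{e^{-L(E_++E_-)/2}}{E_+E_-}\,\mathcal F,\qquad E_\pm^2=M^2+(p\pm q/2)^2 .
$$

Expanding to order $q^2$, the second moment of the profile is

$$
\frac{d\,L}{4M}+\langle r^2\rangle-\frac{d(d-2)}{8M^2}+O(1/L). \tag{3.22}
$$

The $R^{-2}$ term of (1.3) is $-d(d+6)/24M^2$. So the $L$-independent two-loop term in (3.22) is $-d^2/6M^2$.

The same quantity follows from equation (4.9) of [9], which was obtained in static gauge. Their operator omits the area factor, but this affects only terms that vanish as $L\to\infty$. In their notation the limit is $u\to0$, where $E_2(iu)\simeq-u^{-2}+6/(\pi u)$. Their two correction terms then have $L$-independent parts $-d/4M^2$ and $(d/4-d^2/6)/M^2$. The sum is again $-d^2/6M^2$.

## 4 Conclusions

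Given a consistent effective string in empty space, there is no obstruction at any order to coupling it linearly to off-shell scalar, electromagnetic or gravitational fields. The vertex operators are classified by their classical seeds and computed by the recursion (2.8).

For the wound ground state, the $R^{-2}$ correction to a scalar form factor is universal. The $R^{-4}$ correction contains one probe-dependent function and no logarithm. The $R^{-6}$ correction is fixed by the lower orders and the mass. For the trace of the stress tensor, the mean-square radius is determined through $R^{-6}$ by $\alpha'$, $\kappa$ and the additive constant $r_0$. In pure Yang–Mills theory this operator is proportional to the action density, so (1.3) can in principle be compared with lattice measurements.

All of these statements concern asymptotic series, and we make no claim about convergence. We have not treated open strings, where boundary operators also contribute.
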